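\documentclass[a4paper,11pt]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\epi}{\mathrm{epi}}
\DeclareMathOperator{\rdom}{rdom}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Short Proof of the Convexification Theorem\\ for Generalized Nash Equilibrium Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the convexification theorem of Harks and Schwarz for generalized Nash equilibrium problems (GNEPs). It identifies the equilibria of an arbitrary GNEP as those feasible profiles that are equilibria of a convexified game and give every player the same cost in both games. The original proof compares the Nikaido-Isoda functions of the two games and takes a classical property of convex envelopes as given. We derive the theorem from the definitions by one chain of three equivalences. The chain yields both implications and the cost condition at once, and it rests only on the convexity of a half-space. As an application, we obtain the optimization reformulation of quasi-linear GNEPs, again without the Nikaido-Isoda function.
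\end{abstract}

\section{Introduction}
In a generalized Nash equilibrium problem, the decisions of a player's rivals determine both what she pays and what she is allowed to do. Such games arise when agents share the capacity of a network or trade under budget constraints; see the survey of Facchinei and Kanzow~\cite{FK}. Most of the theory assumes convexity, which fails as soon as goods or flows are indivisible. Harks and Schwarz~\cite{HS} connected the two settings by characterizing the equilibria of a non-convex game through a convexified one. The aim of this note is to prove their characterization as directly as possible.

We first fix the model, in the notation of~\cite{HS}. Each player $i\in N=\{1,\dots,n\}$ chooses a vector $x_i\in\R^{k_i}$. A profile is written $x=(x_i,x_{-i})\in\R^k:=\prod_{j\in N}\R^{k_j}$, where $x_{-i}$ collects the choices of the rivals of $i$. An \emph{instance} $I=(N,(X_i(\cdot))_{i\in N},(\pi_i)_{i\in N})$ specifies for each player a cost function $\pi_i:\R^k\to\R$ and, for each $x_{-i}$, a strategy set $X_i(x_{-i})\subseteq\R^{k_i}$. These functions and sets are arbitrary. A profile $x$ is \emph{feasible} if $x\in X(x):=\prod_{i\in N}X_i(x_{-i})$. We call $x_i$ a \emph{best response} (to $x_{-i}$) if
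\[
x_i\in X_i(x_{-i})\quad\text{and}\quad \pi_i(y_i,x_{-i})\geq\pi_i(x)\ \text{ for all } y_i\in X_i(x_{-i}).
\]
A \emph{generalized Nash equilibrium} (GNE) is a profile in which every player uses a best response.

\subsection{Our Results and Organization of the Paper}
In Section~\ref{sec:conv}, we prove the main theorem of~\cite{HS} with its original hypotheses and conclusion (Theorem~\ref{thm:main}). The idea is that a player has no profitable deviation exactly when the epigraph of her cost function lies in the half-space above her current cost. A set lies in a half-space if and only if its convex hull does. Read in the convexified game, this single inclusion says both that the player uses a best response and that her cost has not changed. The proof cites no other result.

In Section~\ref{sec:ql}, we turn to \emph{quasi-linear} GNEPs. We derive their optimization reformulation, also due to~\cite{HS}, directly from Theorem~\ref{thm:main} and linear programming duality.

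\subsection{Related Work}
\paragraph{Convexified Games.}
The only earlier proof of Theorem~\ref{thm:main} known to us is that of Harks and Schwarz~\cite{HS}. They work with the gap function
\[
\hat V(x)=\sup_{y\in X(x)}\sum_{i\in N}\big[\pi_i(x)-\pi_i(y_i,x_{-i})\big],
\]
built from the function of Nikaid\^o and Isoda~\cite{NI}, and with its counterpart $\hat V^\conv$ in the convexified game. Their argument has four ingredients:
\begin{enumerate}
\item[(a)] the characterization of equilibria as feasible zeros of the gap function, quoted from the literature and applied to both games;
\item[(b)] an interchange of infimum and sum in each game;
\item[(c)] the equality of the infima of a function and its convex envelope, used without proof;
\item[(d)] the inequality $\hat V^\conv\leq\hat V$, whose equality case is examined once for each implication.
\end{enumerate}
Our proof never sums over the players, so (a), (b) and (d) disappear. In place of (c), it needs one particular lower bound to pass between a function and its envelope, and it proves this.

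Convexified games have also been used for other solution concepts. Carvalho et al.~\cite{CDLS} related the mixed equilibria of games with separable payoffs to the pure equilibria of the game played on the convex hulls of the strategy sets. Liu, Oudjane and Wan~\cite{LOW} used an auxiliary convexified game to construct approximate equilibria of large aggregative games. For mixed-integer GNEPs, Duguet et al.~\cite{DHSS} developed a branch-and-cut method that avoids constructing a convexification.

\paragraph{Convex Envelopes in Optimization.}
The principle behind our proof is classical, and we claim no novelty for it. Kleibohm~\cite{Kleibohm} showed that passing to the convex envelope preserves the minimum value and retains every minimizer; see the statement in~\cite[Proposition~1]{ADK} and also Falk~\cite{Falk}. The standard reason is that a constant lower bound is a convex minorant, and our half-space is the geometric form of that observation. The cost condition has a precedent in work of Hiriart-Urruty~\cite{HU}, who showed that a stationary point of a differentiable function is a global minimizer exactly when the function meets its envelope there.

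One could thus also obtain Theorem~\ref{thm:main} by establishing Kleibohm's result for arbitrary domains, applying it to each player, and adding the easy converse. This route is the closest to ours, and the saving over it is smaller than over~\cite{HS}. We replace its three steps by one reversible argument, which compares no optimal values and does not need to know that the envelope is the greatest convex minorant.

\section{Convexification}\label{sec:conv}
We begin with the three definitions from~\cite{HS} that enter the theorem.

\begin{definition}
The \emph{refined domain} of player $i$ is $\rdom X_i:=\{x_{-i}\mid x\in\R^k,\ x\in X(x)\}$.
\end{definition}

\begin{definition}\label{def:env}
Let $S\subseteq\R^l$ and $f:S\to\R$. The \emph{epigraph} of $f$ is $\epi(f):=\{(y,t)\in S\times\R\mid t\geq f(y)\}$. The \emph{convex envelope} $\check f:\conv(S)\to\R\cup\{-\infty\}$ is given by
\[
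\check f(y):=\inf\{t\in\R\mid (y,t)\in\conv(\epi(f))\}.
\]
\end{definition}

The convex set $\conv(S)\times\R$ contains $\epi(f)$, so $\check f(y)$ is defined for every point $(y,t)$ of $\conv(\epi(f))$.

\begin{definition}\label{def:conv}
An instance $I^\conv=(N,(X_i^\conv(\cdot))_{i\in N},(\phi_i)_{i\in N})$ is a \emph{convexified instance} for $I$ if, whenever $i\in N$ and $x_{-i}\in\rdom X_i$,
\begin{enumerate}
\item $X_i^\conv(x_{-i})=\conv(X_i(x_{-i}))$, and
\item on this set, $\phi_i(\cdot,x_{-i})$ equals the convex envelope of $\pi_i(\cdot,x_{-i}):X_i(x_{-i})\to\R$.
\end{enumerate}
\end{definition}

We can now state and prove the convexification theorem.

\begin{theorem}[{Harks and Schwarz~\cite[Theorem~2]{HS}}]\label{thm:main}
Consider an instance $I$, any convexified instance $I^\conv$ for $I$, and a profile $x\in X(x)$. Then the following are equivalent.
\begin{enumerate}
\item $x$ is a GNE for $I$.
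\item $x$ is a GNE for $I^\conv$, and $\phi_i(x)=\pi_i(x)$ for every $i\in N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $i\in N$. Put $S:=X_i(x_{-i})$ and $c:=\pi_i(x)$, and let $f$ be the restriction of $\pi_i(\cdot,x_{-i})$ to $S$. Feasibility of $x$ gives $x_i\in S$ and $x_{-i}\in\rdom X_i$, so in $I^\conv$ player $i$ minimizes $\check f$ over $\conv(S)$. For the half-space $H:=\R^{k_i}\times[c,\infty)$, we have
\begin{equation}\label{eq:chain}
f\geq c\text{ on }S
\;\Leftrightarrow\; \epi(f)\subseteq H
\;\Leftrightarrow\; \conv(\epi(f))\subseteq H
\;\Leftrightarrow\; \check f\geq c\text{ on }\conv(S).
\end{equation}
The outer equivalences hold by Definition~\ref{def:env}, and the middle one holds because $H$ is convex.

The left end of~\eqref{eq:chain} says that $x_i$ is a best response in $I$. Since $(x_i,c)\in\epi(f)$, we always have $\check f(x_i)\leq c$. The right end therefore holds if and only if $x_i$ minimizes $\check f$ and $\check f(x_i)=c$, that is, if and only if $x_i$ is a best response in $I^\conv$ and $\phi_i(x)=\pi_i(x)$. As this equivalence holds for every $i\in N$, the theorem follows.
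\end{proof}

The half-space is placed at the height of the \emph{original} cost, and this choice produces the cost condition. The next example shows that the condition cannot be omitted.

\begin{example}
Let a single player minimize $\pi_1(x)=x(2-x)$ over $\{0,1,2\}$. The convex envelope vanishes on $[0,2]$, so all three feasible points are equilibria of the convexified game. For $x\in\{0,2\}$ we have $c=0$, and all statements in~\eqref{eq:chain} are true. For $x=1$ we have $c=1$, and all of them are false.
\end{example}

Because $H$ is also closed, the same argument covers closed convex envelopes and partial convexifications, for instance those that leave some players unchanged.

\begin{corollary}
Let $x$ be feasible for $I$, and let $J=(N,(Y_i(\cdot))_{i\in N},(\psi_i)_{i\in N})$ be a second instance on $\R^k$. Denote by $f_i$ and $g_i$ the restrictions of $\pi_i(\cdot,x_{-i})$ to $X_i(x_{-i})$ and of $\psi_i(\cdot,x_{-i})$ to $Y_i(x_{-i})$. Suppose that
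\[
\epi(f_i)\subseteq\epi(g_i)\subseteq\overline{\conv(\epi(f_i))}\quad\text{for all } i\in N.
\]
Then $x$ is a GNE for $I$ if and only if it is a GNE for $J$ and $\psi_i(x)=\pi_i(x)$ for all $i\in N$.
\end{corollary}

\begin{proof}
Fix $i$, and take $c$ and $H$ as before. Since $H$ is closed and convex, it contains $\epi(f_i)$ if and only if it contains $\epi(g_i)$. Thus $x_i$ is a best response in $I$ if and only if $g_i\geq c$. From $(x_i,c)\in\epi(f_i)\subseteq\epi(g_i)$ we get $x_i\in Y_i(x_{-i})$ and $g_i(x_i)\leq c$. Hence $g_i\geq c$ holds if and only if $x_i$ minimizes $g_i$ and $g_i(x_i)=c$.
\end{proof}

\section{Quasi-Linear GNEPs}\label{sec:ql}
Harks and Schwarz apply their theorem to games in which the convexified problem of each player is a linear program. They do so by dualizing $\hat V^\conv$, following an idea of Stein and Sudermann-Merx~\cite{SS}. We keep the dualization but apply it to each player directly, so the gap function is not needed here either.

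\begin{definition}\label{def:ql}
An instance $I$ is \emph{quasi-linear} if it has a convexified instance $I^\conv$ such that, for all $i\in N$ and $x_{-i}\in\rdom X_i$,
\[
X_i^\conv(x_{-i})=\{y_i\in\R^{k_i}\mid M_i(x_{-i})y_i\geq e_i(x_{-i})\}
\quad\text{and}\quad
\phi_i(y_i,x_{-i})=C_i(x_{-i})^\top y_i
\]
for all $y_i\in\R^{k_i}$, with some $M_i(x_{-i})\in\R^{l_i\times k_i}$, $e_i(x_{-i})\in\R^{l_i}$ and $C_i(x_{-i})\in\R^{k_i}$.
\end{definition}

\begin{theorem}[{Harks and Schwarz~\cite[Theorem~3]{HS}}]
Let $I$ and $I^\conv$ be as in Definition~\ref{def:ql}. A profile $x$ is a GNE for $I$ if and only if $\phi_i(x)=\pi_i(x)$ for all $i\in N$ and, for some $\nu$, the pair $(x,\nu)$ is an optimal solution with value zero of
\begin{equation}\label{eq:R}\tag{R}
\begin{aligned}
\inf_{x,\nu}\quad&\sum_{i\in N}\big[C_i(x_{-i})^\top x_i-e_i(x_{-i})^\top\nu_i\big]\\
\text{s.t.}\quad&x\in X(x),\\
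&M_i(x_{-i})^\top\nu_i=C_i(x_{-i}),\quad \nu_i\in\R^{l_i}_{\geq0}\quad\text{for all } i\in N.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
At a feasible point of~\eqref{eq:R}, the $i$-th summand equals $\nu_i^\top\big(M_i(x_{-i})x_i-e_i(x_{-i})\big)$. This is non-negative because $x_i\in X_i(x_{-i})\subseteq X_i^\conv(x_{-i})$. A feasible point is therefore optimal with value zero if and only if every summand vanishes.

By linear programming duality~\cite[Section~7.4]{Schrijver}, a point $z$ of a polyhedron $\{y\mid My\geq e\}$ minimizes $C^\top y$ over it if and only if some $\mu\geq0$ satisfies $M^\top\mu=C$ and $e^\top\mu=C^\top z$. Hence $x$ extends to an optimal solution of~\eqref{eq:R} with value zero if and only if $x\in X(x)$ and $x$ is a GNE for $I^\conv$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{Conclusions}
We proved the convexification theorem by testing, for each player, whether an epigraph lies in a half-space. The Nikaido-Isoda function remains useful as an objective in numerical methods, but neither the characterization of equilibria nor the quasi-linear reformulation depends on it. Our argument does not make convexified instances easier to construct, and this remains the main difficulty in applying the theorem.

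\end{document}
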